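\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fR}{\mathfrak R}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\M}{\mathsf M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

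\begin{document}
\title[Completeness for cyclotomic Gaudin models]{Completeness of the Bethe ansatz for cyclotomic Gaudin models with irregular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove completeness of the Bethe ansatz for the cyclotomic Gaudin models of Vicedo and Young, for every simple Lie algebra and every automorphism of finite order. Under mild conditions on the orders of the poles, the Bethe vectors form a basis of the singular vectors in a tensor product of Verma modules with generic highest weights.

We then drop genericity. The weight function extends, without vanishing, to solutions in which Bethe roots collide. Under an explicit non-resonance condition the resulting vectors generate every joint eigenspace. When the finite poles are simple, we determine the joint spectrum for all highest weights.
\end{abstract}
\maketitle
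\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\g$ be a finite-dimensional simple Lie algebra over $\C$, let $\sigma$ be an automorphism of $\g$ with $\sigma^T=1$, and let the group $\Gamma$ of $T$th roots of unity act on the Riemann sphere by rotations. Mark the points $0,z_1,\dots,z_N,\infty$, and prescribe the order of a pole at each of them.

To these data Vicedo and Young \cite{VY1,VY2} attached a commutative algebra, the \emph{cyclotomic Gaudin algebra}. For $T=1$ it is the algebra of \cite{FFR,FFT}. The main theorem of \cite{VY2} concerns simple poles at the finite points and a double pole, with coefficient $\chi$, at infinity. It says that the weight function, evaluated at a solution of the Bethe equations, is a joint eigenvector in a tensor product of Verma modules. It leaves open whether this vector is non-zero, how many solutions there are, and how much of the spectrum they give. The question of completeness had already been raised in \cite{VY1}.

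We answer these questions in four steps.
\begin{itemize}
\item Theorem \ref{thm:eig} extends the Bethe ansatz to poles of any order, and to solutions in which Bethe roots collide. The Bethe vectors are non-zero. They are singular for the symmetry algebra of the model, which \cite{VY2} shows for $\chi=0$.
\item Theorem \ref{thm:gen} counts the solutions for generic highest weights. All of them are non-degenerate, the Bethe vectors form a basis of the singular vectors, and the spectrum on that space is simple.
\item Theorem \ref{thm:nonres} replaces genericity by an explicit non-resonance condition. Up to the action of the symmetry algebra, every joint eigenvector is then a Bethe vector.
\item Theorem \ref{thm:all} determines the joint spectrum when the finite poles are simple, with no condition on the highest weights or on $\chi$.
\end{itemize}

Here is the closest earlier work. For $T=1$, generic completeness is known for $\mathfrak{sl}_2$ \cite{RV,ScV}, and for certain finite-dimensional modules in classical types \cite{MV1,LMV}. It can fail for finite-dimensional modules of small highest weight \cite{MV2}. The spectrum on finite-dimensional modules is described by monodromy-free opers in \cite{FFRy,Ry}, without an assertion that the eigenvectors are given by the weight function. For infinite-dimensional modules see \cite{EFK}, on Verma modules over $\mathfrak{sl}_2$, and \cite{CCL}, on unitarizable modules in type A. Frenkel \cite[\S5.5]{Fr2} proposed attaching eigenvectors to colliding roots by means of Wakimoto modules. For $T>1$, Varchenko and Young \cite{VaY} proved non-vanishing at isolated solutions, even in irreducible modules, for diagram automorphisms. Lacroix and Vicedo \cite{LV} introduced the cyclotomic Miura opers in whose terms our results are stated. We know of no earlier proof of Theorems \ref{thm:gen}--\ref{thm:all} in all types, even for $T=1$.

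The count of solutions rests on the behaviour of Bethe roots at large highest weight. They bind into rigid \emph{clusters}, one kind for each positive root, and the clusters sit at the zeros of Hermite polynomials. Counting by degeneration goes back to \cite{RV}, and the Hermite pattern is familiar in rank one; see \cite{BHS} for a recent use of it to prove completeness. The new ingredient is the existence of a non-degenerate cluster for every positive root. To handle collisions we combine the geometry of Miura opers \cite{Fr1} with the vanishing conditions that the Serre relations impose on correlation functions, as in \cite{En}. The use of the weight function in the proof of Theorem \ref{thm:nonres} is in the spirit of \cite{MTV}.

Some cases remain open. Theorems \ref{thm:gen}--\ref{thm:all} assume congruence conditions on the orders of the poles at $0$ and $\infty$, which hold in the setting of \cite{VY2}. They also omit one family from that setting, namely $N=0$ with $T>1$, where the space of states is a single Verma module over $\g^\sigma$. At resonant weights we find the eigenvalues but not the eigenspaces, and we require any irregular finite pole to have a regular leading coefficient.

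\section{The cyclotomic Gaudin model}
\subsection{Marked points and rational functions}
Let $\omega$ generate $\Gamma$. Sums over $k$ without stated limits run over $\Z/T\Z$. Let $\Pi_k$ be the projector of $\g$ onto the $\omega^k$-eigenspace of $\sigma$. Fix a $\sigma$-stable triangular decomposition $\g=\n_-\oplus\h\oplus\n$, with simple roots $\alpha_i$ and Chevalley generators $F_i\in\n_-$ for $i\in I$, positive roots $\Delta^+$, Weyl group $W$ and Weyl vector $\rho$. We write $\la\cdot,\cdot\ra$ for the invariant form, $\beta^\vee=2\beta/\la\beta,\beta\ra$, and $\bar\beta$ for the restriction of $\beta$ to $\h^\sigma$. The action on $\h^*$ is $\sigma\mu=\mu\circ\sigma^{-1}$. We call $\sigma$ a \emph{diagram automorphism} if it permutes a set of Chevalley generators.

Let $z_1,\dots,z_N\in\C^\times$ have disjoint $\Gamma$-orbits, and put $C=\C^\times\setminus\bigcup_i\Gamma z_i$. For a finite set $S\subset\C^\times$, let $\fR_S$ be the Lie algebra of $\g$-valued rational functions $f(t)$ that satisfy $f(\omega t)=\sigma f(t)$, vanish at $\infty$, and have poles only in $\Gamma S$. It is spanned by the functions
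\begin{equation}\label{current}
A(u):=\sum_k\frac{\sigma^kA}{u-\omega^{-k}t}=T\sum_{a=0}^{T-1}\frac{t^au^{T-1-a}}{u^T-t^T}\,\Pi_aA,\qquad A\in\g,
\end{equation}
and their $u$-derivatives, at the points $u\in S$. For fixed $t,u\in\C^\times$ in different orbits, the right side is an invertible linear function of $A$.

\subsection{Takiff algebras and Verma modules}
Fix integers $n_0,n_{z_1},\dots,n_{z_N}\ge1$ and $n_\infty\ge2$, and let
\[
\fL=\big(t^{-1}\g[t^{-1}]/t^{-n_\infty}\g[t^{-1}]\big)^\Gamma\oplus\bigoplus_{i=1}^N\g[t]/(t-z_i)^{n_{z_i}}\g[t]\oplus\big(\g[t]/t^{n_0}\g[t]\big)^\Gamma .
\]
For $S\subset C$, Taylor expansion gives a homomorphism $\fR_S\to\fL$. The expansions of $A(u)$ at $0$ and $\infty$ are
\begin{equation}\label{modes}
T\sum_{k\ge0}u^{-k-1}(\Pi_kA)\,t^k\qquad\text{and}\qquad-T\sum_{k<0}u^{-k-1}(\Pi_kA)\,t^k .
\end{equation}
Superscripts $-,0,+$ on $\fL$ and $\fR_S$ denote the parts with values in $\n_-,\h,\n$.

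We record a character of $\fL^0$ by the $\h^*$-valued function $\lambda$ for which $\lambda(u)(H)$ is the value of the character on $H(u)$. The functions so obtained are called \emph{highest weights}. They are the rational functions that satisfy
\[
\lambda(\omega t)=\omega^{-1}\sigma\lambda(t),
\]
are regular on $C$, have a pole of order at most $n_x$ at each finite marked point $x$, and are $O(t^{n_\infty-2})$ at $\infty$.

The subspace $\mathfrak z=(\Pi_{1-n_\infty}\n_-)\,t^{1-n_\infty}$ is central in $\fL$. Let $V=V(\lambda)$ be the $\fL$-module induced from the character $\lambda$ of $\fL^0\oplus\fL^+\oplus\mathfrak z$, where the last two summands act by zero. Let $v$ be its generator. Put $\fa=\fL^-/\mathfrak z$. We identify $V$ with $U(\fa)$ for every $\lambda$. The subspace $V_\gamma$ of $\h^\sigma$-weight $-\gamma$ in $U(\fa)$ is finite-dimensional.

The setting of \cite{VY2} is $n_0=n_{z_i}=1$ and $n_\infty=2$. There, up to the normalization of $\chi$,
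\[
\lambda(t)=\chi+\frac{T\lambda_0}{t}+\sum_{i=1}^N\sum_k\frac{\sigma^k\lambda_i}{t-\omega^kz_i},\qquad
V=\C_\chi\otimes\bigotimes_{i=1}^NM_{\lambda_i}\otimes M^\sigma_{\lambda_0},
\]
where $M_{\lambda_i}$ and $M^\sigma_{\lambda_0}$ are Verma modules over $\g$ and $\g^\sigma$.

Whenever $n_\infty=2$, we put $\chi=\lambda(\infty)$ and let $\s$ be the centralizer of $\chi$ in $\g^\sigma$. This \emph{symmetry algebra} is reductive, with Cartan subalgebra $\h^\sigma$. It acts on $V$ by the sum of the zero modes at the finite marked points, compatibly with its adjoint action on $\fR_S$. Put $\s_+=\s\cap\n$ and $\s_-=\s\cap\n_-$. If $n_\infty>2$, put $\s_\pm=0$. Since $\s_-$ embeds in $\fa$ and $U(\fa)$ is a domain, every non-zero vector of $V$ generates a free $U(\s_-)$-module.

\subsection{Miura opers}\label{sec:miura}
Let ${}^L\g$ be the Langlands dual Lie algebra, with Cartan subalgebra $\h^*$, Chevalley generators $e_i,f_i$, and $p_{-1}=\sum_if_i$. To an $\h^*$-valued function $\nu(t)$ attach the connection $\nabla_\nu=\partial_t+p_{-1}-\nu$. A unique ${}^LN$-valued gauge transformation brings it to the canonical form $\partial_t+p_{-1}+\sum_{j=1}^\ell\M_j(\nu)\,p_j$, where $\ell$ is the rank and the $p_j$ span the Kostant slice \cite{DS}. The tuple $\M(\nu)=(\M_j(\nu))$ is the \emph{Miura transform} of $\nu$.

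Both $\M(\nu)$ and the gauge transformation are differential polynomials in $\nu$. If $\nu$ and $\partial_t$ have degree one, then $\M_j$ is homogeneous of some degree $d_j$. The derivative-free parts $P_j$ of the $\M_j$ freely generate $\C[\h^*]^W$. We use two facts from \cite[\S2]{Fr1}.

\begin{enumerate}
\item[(F1)] If $\nu=-\alpha_i/(t-w)+\nu^0+O(t-w)$, then $\M(\nu)$ is regular at $w$ if and only if $\la\alpha_i,\nu^0\ra=0$.
\item[(F2)] Let $\theta$ be a canonical form that is holomorphic on a disc. The meromorphic $\nu$ with $\M(\nu)=\theta$ correspond to the horizontal sections $F(t)$ of the flag variety $\cF={}^LG/{}^LB_-$. Where $F(t)=n(t)\,{}^LB_-$ with $n(t)\in{}^LN$, the gauge transformation $n(t)$ takes $\nabla_\nu$ to the canonical form. At a point where $F(t)$ lies in an ${}^LB$-orbit of codimension $l$, the function $\nu$ has at most a simple pole, with residue $s\rho-\rho$ for some $s\in W$ of length $l$.
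\end{enumerate}
In (F2) one has $\nu=-\sum_i\alpha_i\tau_i'/\tau_i$, where the $\tau_i$ are the Pl\"ucker coordinates of $F(t)$ that cut out the Schubert divisors. They are holomorphic in $t$, in $\theta$, and in the initial value of $F$.

\subsection{The Hamiltonians}\label{sec:ham}
Let $\mathbb V$ be the vacuum module of $\widehat\g$ at the critical level, with generator $v_0$. If the points of $S$ have disjoint orbits, Laurent expansion makes $\mathbb V^{\otimes S}$ a free $U(\fR_S)$-module generated by $v_0^{\otimes S}$. To the vector $\xi v_0^{\otimes S}$ we attach the antipode of $\xi\in U(\fR_S)$. This is the operator that \cite{VY1,VY2} obtain by taking coinvariants.

In particular, a singular vector $Z\in\mathbb V$ gives an $\ad\g^\sigma$-invariant element $Z(u)\in U(\fR_{\{u\}})$. By \cite{FF}, the singular vectors form a differential polynomial algebra on generators $Z_1,\dots,Z_\ell$ whose free-field images are $\M_1,\dots,\M_\ell$. The operators $Z_j(u)$ on $V$ commute with one another \cite[\S2]{VY2}. They generate the \emph{cyclotomic Gaudin algebra} $\A$, which preserves each $V_\gamma$ and commutes with $\s_\pm$.

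The $Z_j(u)$ are polynomial in $\lambda$ and rational in $u$, with poles of bounded order, all outside $C$. So a joint eigenvalue of $\A$ is a point of a fixed finite-dimensional space $\Theta$ of $\ell$-tuples of rational functions regular on $C$.

\section{Statement of main results}
\subsection{The weight function}
Let $X_1,\dots,X_m\in\n_-$, and let $w_1,\dots,w_m$ have disjoint orbits. Apply the construction of \S\ref{sec:ham} to $\bigotimes_jX_j[-1]v_0$, with the $j$th factor placed at $w_j$. The result $\Psi(X_1,\dots,X_m)$ is symmetric in the pairs $(X_j,w_j)$. Acting with $X_m(w_m)$ gives the recursion
\begin{equation}\label{rec}
\Psi(X_1,\dots,X_m)=\Psi(X_1,\dots,X_{m-1})X_m(w_m)+\sum_{j<m}\sum_k\frac{\Psi(X_1,\dots,[\sigma^kX_m,X_j],\dots,X_{m-1})}{w_m-\omega^{-k}w_j}.
\end{equation}
Given colours $c(j)\in I$, write $\Psi(w)=\Psi(F_{c(1)},\dots,F_{c(m)})$. In the setting of \cite{VY2}, the vector $\Psi(w)v$ is the weight function up to sign.

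\subsection{Bethe connections}
Following \cite{VY1}, define $\Lambda_0=\Lambda_0(\sigma)\in(\h^*)^\sigma$ by
\[
\Lambda_0(H)=\sum_{r=1}^{T-1}\frac{\tr_\n(\sigma^{-r}\ad_H)}{1-\omega^r},
\]
and put $\lambda^+=\lambda+\Lambda_0/t$. A \emph{Bethe connection} for $\lambda$ is a function
\begin{equation}\label{nu}
\nu(t)=\lambda^+(t)-\sum_{j=1}^m\sum_k\frac{\sigma^k\alpha_{c(j)}}{t-\omega^kw_j},\qquad w_j\in C,
\end{equation}
such that $\M(\nu)$ is regular on $C$. The \emph{roots} $w_j$ need not be distinct. The \emph{degree} of $\nu$ is $\sum_j\bar\alpha_{c(j)}$.

We call $\nu$ \emph{simple} if the $w_j$ have disjoint orbits. In that case, by (F1), the regularity condition is the system
\begin{equation}\label{bae}
\la\alpha_{c(j)},\nu_j^0\ra=0,\qquad j=1,\dots,m,
\end{equation}
where $\nu^0_j$ is the constant term of $\nu$ at $w_j$. These are the cyclotomic Bethe equations.\footnote{In the setting of \cite{VY2} the residue of $\nu$ at $0$ is $T\lambda_0+\Lambda_0$, as in the proof given there. The Bethe equations printed there omit the factor $T$. We use the results of \cite{VY2} on Bethe vectors only for $\lambda_0=0$.} Permuting the roots, or replacing $(w_j,c(j))$ by $(\omega w_j,\sigma c(j))$, leaves $\nu$ unchanged and multiplies $\Psi(w)$ by a non-zero scalar.

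\subsection{Eigenvectors}
Consider the conditions
\begin{enumerate}
\item[(A)] $n_0\equiv1 \bmod T$, and either $n_\infty=2$ or $n_\infty\equiv1\bmod T$;
\item[(B)] $N\ge1$, or $n_0+n_\infty-2\ge T$.
\end{enumerate}
Both are automatic for $T=1$. Given (A), condition (B) fails only when $N=0$, $n_0=1$, $n_\infty=2$ and $T>1$.

\begin{thm}\label{thm:eig}
Let the orders of the poles and the highest weight $\lambda$ be arbitrary. To every Bethe connection $\nu$ of degree $\gamma$ there corresponds a vector $\psi(\nu)\in V_\gamma$, equal to $\Psi(w)v$ when $\nu$ is simple, such that
\[
Z_j(u)\,\psi(\nu)=\M_j(\nu)(u)\,\psi(\nu),\qquad\s_+\psi(\nu)=0 .
\]
If {\rm(B)} holds, or if $\sigma$ is a diagram automorphism, then $\psi(\nu)\ne0$.
\end{thm}

\subsection{Completeness}
If $n_\infty>2$, let $\cP$ be the space of all highest weights. If $n_\infty=2$, fix any $\chi\in\h^*$ with $\sigma\chi=\omega\chi$, possibly zero, and let $\cP$ be the set of highest weights with $\lambda(\infty)\in\C^\times\chi$. Thus $\cP$ is Zariski open in a vector space, and $\s_\pm$ is constant on $\cP$. Define integers $\mathsf p(\gamma)$ by
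\[
\sum_\gamma\mathsf p(\gamma)e^{-\gamma}=\ch U(\fa)\big/\ch U(\s_-).
\]
For example, for $T=1$, one Verma module over $\g$ and regular $\chi$, this is Kostant's partition function.

\begin{thm}\label{thm:gen}
Assume {\rm(A)} and {\rm(B)}, and let the points $z_i$ be arbitrary. For each $\gamma$ the following hold for all $\lambda$ in a non-empty Zariski open subset of $\cP$.
\begin{enumerate}[\rm(i)]
\item There are exactly $\mathsf p(\gamma)$ Bethe connections of degree $\gamma$. They are all simple, and they are non-degenerate solutions of \eqref{bae}.
\item Their Bethe vectors form a basis of the space $V_\gamma^{\s_+}$ of singular vectors.
\item $V_\gamma=\bigoplus_\nu U(\s_-)_{\gamma-\deg\nu}\,\psi(\nu)$, summed over the Bethe connections of degree at most $\gamma$. The eigenvalues $\M(\nu)$ of $\A$ on the summands are distinct.
\end{enumerate}
\end{thm}

We say that $\lambda$ is \emph{non-resonant} at a marked point $x$ in the following cases.
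\begin{itemize}
\item $x$ is finite, $n_x=1$, and $\la\res_x\lambda^+,\beta^\vee\ra\notin\Z$ for all roots $\beta$.
\item $x$ is finite, $n_x\ge2$, and the coefficient of $(t-x)^{-n_x}$ in $\lambda$ is regular.
\item $x=\infty$, $n_\infty>2$, and the coefficient of $t^{n_\infty-2}$ in $\lambda$ is regular.
\item $x=\infty$, $n_\infty=2$, and $\lambda^+=\chi+\mu/t+O(t^{-2})$ with $\la\mu,\beta^\vee\ra\notin\Z$ for all roots $\beta\perp\chi$.
\end{itemize}

\begin{thm}\label{thm:nonres}
Assume {\rm(A)} and {\rm(B)}, and let $\lambda$ be non-resonant at every marked point. Then $\nu\mapsto\M(\nu)$ is a bijection from the Bethe connections for $\lambda$ onto the joint spectrum of $\A$ on $V(\lambda)$. The joint eigenspace belonging to $\M(\nu)$ is $U(\s_-)\psi(\nu)$.
\end{thm}

\subsection{The spectrum for all highest weights}
Let $\sigma_0$ be the diagram automorphism that agrees with $\sigma$ on $\h$. To a finite marked point $x$ with $n_x=1$ we attach a Verma module $M(x,\lambda)$ as follows. For $x=z_i$ it is the $\g$-module of highest weight $\res_{z_i}\lambda$. For $x=0$ it is the $\g^{\sigma_0}$-module of highest weight $(\res_0\lambda^+-\Lambda_0(\sigma_0))/T$.

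Write $\lambda'\preceq\lambda$ if $\lambda-\lambda'$ vanishes at $\infty$, its poles lie only on the orbits of these points $x$, and $M(x,\lambda')$ embeds in $M(x,\lambda)$ for each of them. By the Bernstein--Gelfand--Gelfand theorem \cite[Ch.~5]{Hu}, this is an explicit condition on the residues.

\begin{thm}\label{thm:all}
Assume {\rm(A)} and {\rm(B)}, and let $\lambda$ be non-resonant at each finite marked point $x$ with $n_x\ge2$. Then the joint spectrum of $\A$ on $V(\lambda)$ is
\[
\{\M(\nu):\nu\text{ is a Bethe connection for some }\lambda'\preceq\lambda\}.
\]
In particular, in the setting of \cite{VY2} with $N\ge1$, this holds for all $\lambda_0,\dots,\lambda_N$ and all $\chi$.
\end{thm}

\begin{rem}
The weights $\lambda'\ne\lambda$ are needed. Take $\g=\mathfrak{sl}_2$, $T=1$, $\chi\ne0$ and $V=M_0$. Then $F_1v$ is an eigenvector, but \eqref{bae} has no solution with $m=1$.
\end{rem}

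\begin{rem}
In the setting of \cite{VY2}, suppose the weights $\lambda_i$ are dominant integral and far enough from the walls, depending on $\gamma$. Then $V_\gamma$ is unchanged when the Verma modules are replaced by their finite-dimensional quotients. Such weights are Zariski dense, so Theorem \ref{thm:gen} also gives completeness for those of them that lie off a hypersurface.
\end{rem}

\section{Proofs}
\subsection{Inverting the Miura transformation}
\begin{lem}\label{lem:lin}
Let $K$ be $\C(t)$, $\C((t))$ or $\C((t^{-1}))$, and let $\nu\in\h^*\otimes K$. The kernel of the linearization of $\M$ at $\nu$ has dimension at most the number of $\beta\in\Delta^+$ for which $\xi'=\la\nu,\beta^\vee\ra\xi$ has a non-zero solution in $K$.
\end{lem}
\begin{proof}
Let $\delta\nu$ be in the kernel. Over $K[\eps]/\eps^2$, the connections $\nabla_\nu$ and $\nabla_{\nu+\eps\delta\nu}$ have the same canonical form. Hence $\delta\nu=\xi'+[p_{-1}-\nu,\xi]$ for some $\xi\in{}^L\n\otimes K$. The ${}^L\n$-component of the right side must vanish. This is a system for $\xi$ which is triangular with respect to height, with diagonal entries $\partial_t-\la\nu,\beta^\vee\ra$.
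\end{proof}

\begin{lem}\label{lem:rigid}
Let $\lambda\in\cP$ be non-resonant at $x$, and fix $\gamma$. Let $\nu$ range over the Bethe connections of degree $\gamma$ for weights $\lambda'\in\cP$ near $\lambda$. Then each Laurent coefficient of $\nu$ at $x$ is a fixed polynomial in finitely many Laurent coefficients of $\M(\nu)$ at $x$, with coefficients holomorphic in $\lambda'$. If $x$ is finite, these polynomials do not depend on $\gamma$.
\end{lem}
\begin{proof}
Let $x$ be finite. Use $t$ for the local coordinate, put $n=n_x$, and write $\nu=\sum_{l\ge0}\nu_lt^{l-n}$. The coefficient $\nu_0$ is read off from $\lambda'$. By homogeneity, for $l\ge1$ the coefficients of $t^{l-nd_j}$ in the $\M_j(\nu)$ have the form
\[
L_l(\nu_0)\,\nu_l+(\text{a polynomial in }\nu_0,\dots,\nu_{l-1}),
\]
where $L_l(\nu_0)$ is a square matrix. If $n\ge2$, then $L_l(\nu_0)$ is the differential of $(P_j)$ at the regular point $\nu_0$, so it is invertible. If $n=1$, it is the linearization of $\M$ at $\nu_0/t$, restricted to $\h^*t^{l-1}$. This is invertible by Lemma \ref{lem:lin}. In both cases we solve for $\nu_l$ recursively.

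The same argument applies at $\infty$ when $n_\infty>2$, and when $n_\infty=2$ and $\chi=0$. In the latter case the coefficient of $t^{-1}$ in $\nu$ is determined by $\lambda'$ and $\gamma$. It differs from that of $\lambda'^+$ by an element of the root lattice, so it satisfies the same non-integrality condition.

Now let $x=\infty$ and $n_\infty=2$, with $\chi$ arbitrary. Write $\nu=\sum_{l\ge0}\nu_lt^{-l}$, where $\nu_0$ and $\nu_1$ are known. If $\la\nu_0,\alpha_i\ra\ne0$, the equation $f'+f^2=\la\nu,\alpha_i^\vee\ra f$ has a unique formal solution $f=\la\nu,\alpha_i^\vee\ra+O(t^{-2})$. The gauge transformation $\exp(fe_i)$ replaces $\nu$ by $\nu-f\alpha_i$ and preserves $\M(\nu)$. It applies $s_i$ to $\nu_0$ and $\nu_1$, and it changes the other coefficients by an invertible triangular substitution. After finitely many such steps we may assume that the roots orthogonal to $\nu_0$ are those of a subdiagram $J\subset I$.

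Write $\nu=\nu^\perp+\nu^J$, with $\nu^J$ in the span of the $\alpha_i$, $i\in J$, and $\nu^\perp$ orthogonal to it. First bring $\nabla_\nu$ to canonical form for the subalgebra defined by $J$. This does not affect $\nu^\perp$, or the $f_i$ with $i\notin J$. It shows that $\M(\nu)$ is a differential polynomial in $\nu^\perp$ and the Miura transform $\M^J(\nu^J)$ for that subalgebra. Its derivative-free part is the map $\h^*/W_J\to\h^*/W$, which is \'etale at the image of $\nu_0$. Differentiation raises the order in $t^{-1}$, so the coefficients of $\nu^\perp$ and $\M^J(\nu^J)$ can be found recursively from those of $\M(\nu)$. Finally $\nu^J=O(t^{-1})$, and the case $\chi=0$ recovers $\nu^J$ from $\M^J(\nu^J)$.
\end{proof}

\subsection{Poles of arbitrary order}
We take the following as known.

\begin{prop}[\cite{VY1,VY2}]\label{prop:known}
Let $V=\bigotimes_{i=1}^NM_{\lambda_i}$, with trivial modules at $0$ and $\infty$, and let $\nu$ be a simple Bethe connection. Then $Z_j(u)\Psi(w)v=\M_j(\nu)(u)\Psi(w)v$ and $\n^\sigma\Psi(w)v=0$.
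\end{prop}

The first assertion is the Bethe ansatz theorem of \cite{VY1}. The eigenvalue of $Z(u)$ is obtained there, as in \cite{FFR}, by evaluating the free-field image of $Z$ on the Taylor coefficients of $\nu$ at $u$. The second assertion is \cite[Theorem 3.2]{VY2} with $\lambda_0=0$, followed by the projection $M_0^\sigma\to\C$.

\begin{lem}\label{lem:interp}
Let the points of $S\subset\C^\times$ and $z_1',\dots,z_K'\in\C^\times$ all have disjoint orbits, and let $K\ge dT|S|$. Then the functions
\begin{equation}\label{aux}
\kappa(t)=\sum_{l=1}^K\sum_k\frac{\sigma^k\kappa_l}{t-\omega^kz_l'},\qquad\kappa_l\in\h^*,
\end{equation}
take arbitrary values modulo $(t-x)^d$ at the points $x\in S$.
\end{lem}
\begin{proof}
Extend the prescribed jets equivariantly to $\Gamma S$. Interpolate them by $p(t)/\prod_l(t-z_l')$ with $\deg p<K$, and average over $\Gamma$.
\end{proof}

\begin{prop}\label{prop:simple}
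For arbitrary orders of poles and every simple Bethe connection $\nu$, the vector $\Psi(w)v$ is a joint eigenvector with eigenvalue $\M(\nu)$, or zero, and it is annihilated by $\s_+$.
\end{prop}
\begin{proof}
Take $u\in C$ outside the orbits of the roots, and put $S=\{u,w_1,\dots,w_m\}$. Let $\Xi\in U(\fR_S)$ be either $(Z_j(u)-\M_j(\nu)(u))\Psi(w)$, or $[X,\Psi(w)]$ with $X\in\n^\sigma$. For $X\in\s_+$ we have $X\Psi(w)v=[X,\Psi(w)]v$. So it suffices to show that $\Xi v=0$.

Reordering by the Poincar\'e--Birkhoff--Witt theorem gives $\Xi v=\Xi_-v$, where $\Xi_-\in U(\fR_S^-)$ depends only on a finite jet of $\lambda$ at $S$. Choose a finite-dimensional subspace $E\subset\fR_S^-$ such that $\Xi_-$ is a combination of ordered monomials in a basis of $E$. Choose so many points $z_l'$ that evaluation $E\to\n_-^{\oplus K}$ is injective, and that some function \eqref{aux} has the same jet at $S$ as $\lambda$. We take this jet long enough to determine $\Xi_-$, the equations \eqref{bae} and the number $\M_j(\nu)(u)$.

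Proposition \ref{prop:known}, applied at the points $z'_l$, shows that $\Xi_-$ annihilates the generator of $\bigotimes_lM_{\kappa_l}\cong U(\n_-^{\oplus K})$. The ordered monomials remain linearly independent there. Hence $\Xi_-=0$.
\end{proof}

\subsection{Colliding Bethe roots}\label{sec:collide}
Let $\nu$ be any Bethe connection, of degree $\gamma$. We may assume that roots in the same orbit are equal. Surround the distinct roots by closed discs $D_1,\dots,D_p\subset C$ whose $\Gamma$-translates are pairwise disjoint. Fix a base point on the boundary of each disc.

Let $\theta_b$ be a holomorphic family of canonical forms near these discs, parametrized by a complex manifold $B$, with $\theta_{b_0}=\M(\nu)$. By (F2), a point $y=(b,F_1,\dots,F_p)\in B\times\cF^p$ determines a function $\nu_y$ on the discs with $\M(\nu_y)=\theta_b$. Here the flags are initial values at the base points. Let $y_0$ be the point that gives $\nu$, and let $Y$ be a small neighbourhood of it. For $y\in Y$, the zeros of the $\tau_i$ give $m$ points $w_j(y)$ of colours $c(j)$ inside the discs, defined up to order.

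For each $t$ and $b$, parallel transport is an automorphism of $\cF$. So the pairs $(t,y)$ at which the flag lies in a cell of codimension at least $l$ form an analytic set of codimension at least $l$. For $l\ge1$ this set is proper over $Y$. Its image $Y_l\subset Y$ is therefore analytic, of codimension at least $l-1$. On $Y^\circ=Y\setminus Y_2$ the $w_j(y)$ are distinct.

\begin{prop}\label{prop:ext}
The function $Y^\circ\to U(\fa)_\gamma$, $y\mapsto\Psi(w(y))v$, extends holomorphically to $Y$.
\end{prop}
\begin{proof}
Since $Y_3$ has codimension at least two, Riemann's extension theorems reduce us to proving boundedness near a point $y_1\in Y_2\setminus Y_3$. Each collision at $y_1$ has residue
\[
s_is_j\rho-\rho=-\alpha_j-q\alpha_i,\qquad q=1-\la\alpha_j,\alpha_i^\vee\ra,
\]
for some $i\ne j$. So it involves one root $w_0$ of colour $j$ and $q$ roots $w_1,\dots,w_q$ of colour $i$. Let $\mathsf e_1,\dots,\mathsf e_q$ be the elementary symmetric functions of the differences $w_a-w_0$.

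By \eqref{rec} and symmetry, $\Psi v$ has at most a simple pole along $w_a=w_{a'}$. The residue is obtained by replacing the two arguments $X_a,X_{a'}$ by their commutator. In particular there is no pole between roots of the same colour. Near $w(y_1)$ we can thus write
\[
\Psi(w)v=G(w)\Big/\prod_{\text{collisions}}\mathsf e_q ,
\]
with $G$ holomorphic and symmetric in $w_1,\dots,w_q$ for each collision.

Take residues successively at $w_1=w_0,\dots,w_q=w_0$. The result has the argument $(\ad F_i)^qF_j$, which is zero by the Serre relation. Hence $G$ vanishes where $\mathsf e_1=\dots=\mathsf e_q=0$. Different collisions involve disjoint sets of variables, so $G$ lies in the product of the ideals $(\mathsf e_1,\dots,\mathsf e_q)$. It remains to bound the ratios $\mathsf e_l/\mathsf e_q$ for $y\in Y^\circ$ near $y_1$.

Translate $w_0$ to the origin, and put $Q(t)=\prod_{a=1}^q(t-w_a)=\sum_lQ_lt^l$. On a fixed small disc,
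\[
\la\nu_y,\alpha_i^\vee\ra=h(t)+\frac{q-1}{t}-2\frac{Q'}{Q},
\]
with $h$ holomorphic and bounded uniformly in $y$. By (F1) at $w_1,\dots,w_q$,
\[
tQ''-(q-1+th)Q'=gQ
\]
for a holomorphic function $g$. By the maximum principle $g$ is uniformly bounded too. Comparing coefficients of $t^{l-1}$ expresses $l(l-q)Q_l$ as a combination of $Q_0,\dots,Q_{l-1}$ with bounded coefficients. So $Q_l=O(Q_0)$ for $l<q$. This is the required bound.
\end{proof}

We define $\psi(\nu)$ to be the value of the extension at $y_0$. It does not depend on the family $\theta_b$, since it can be computed with $b=b_0$ fixed.

\subsection{Proof of Theorem \ref{thm:eig}}
Take $B$ to be a point. For $y\in Y^\circ$, let $\tilde\nu_y$ be the function \eqref{nu} built from $\lambda$ and $w(y)$. Then $g_y=\nu_y-\tilde\nu_y$ is holomorphic on the discs, and it tends to zero uniformly as $y\to y_0$. By Cauchy's formula, so does its remainder on each disc modulo $\prod(t-w_j(y))$, the product being over the roots in that disc.

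Choose many auxiliary points $z'_l\in C$ away from the translates of the discs. The linear map sending a function \eqref{aux} to its remainders depends continuously on $y$. It is onto at $y_0$, by Lemma \ref{lem:interp}. So there are functions $\kappa_y\to0$ of the form \eqref{aux} that agree with $g_y$ at every $w_j(y)$. By (F1), the points $w(y)$ solve \eqref{bae} for the highest weight $\lambda+\kappa_y$ of the module $V\otimes\bigotimes_lM_{\kappa_{y,l}}$.

Apply Proposition \ref{prop:simple} to this module, and let $y\to y_0$. By Proposition \ref{prop:ext}, applied to the enlarged set of marked points, the vectors converge. Their limit in $V\otimes M_0^{\otimes K}$ is annihilated by $\s_+$ and by every $Z_j(u)-\M_j(\nu)(u)$. The projection $M_0^{\otimes K}\to\C$ sends this limit to $\psi(\nu)$. This proves the two identities.

For non-vanishing, let $\fa'\subset\fa$ be the ideal of elements with values in $[\n_-,\n_-]$. The quotient $\fa/\fa'$ is abelian. By \eqref{rec} and continuity, the image of $\psi(\nu)$ in the polynomial ring $S(\fa/\fa')$ is
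\[
\prod_jF_{c(j)}(w_j).
\]
We check that each factor is non-zero. If $N\ge1$, its zero mode at $z_1$ is non-zero by \eqref{current}. By \eqref{modes}, it contains $(\Pi_kF_{c(j)})t^k$ with a non-zero coefficient for every $k$ with $2-n_\infty\le k<n_0$. One of these terms is non-zero if the range contains $T$ consecutive integers, which is the second case of (B). If $\sigma$ is a diagram automorphism, the term $k=0$ is non-zero. \qed

\subsection{Proof of Theorem \ref{thm:gen}}
Let $\beta=\alpha_{c(1)}+\dots+\alpha_{c(h)}$ be a positive root, and let $\mu\in\beta^\perp$. Consider the equations
\begin{equation}\label{cluster}
\la\alpha_{c(p)},\mu\ra-\sum_{q\ne p}\frac{\la\alpha_{c(p)},\alpha_{c(q)}\ra}{u_p-u_q}=0,\qquad p=1,\dots,h .
\end{equation}
They are invariant under translation, and their sum is zero. A \emph{cluster for $\beta$ in the field $\mu$} is a solution in distinct $u_p$ at which the Jacobian has corank one. Equivalently, the solution is non-degenerate once we fix $u_1=0$ and discard the first equation.

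\begin{prop}\label{prop:cluster}
For every $\beta\in\Delta^+$, clusters exist for all $\mu$ in a non-empty Zariski open subset $U_\beta$ of $\beta^\perp$.
\end{prop}
The proof is in Appendix \ref{app}. We shrink $U_\beta$ so that its points are orthogonal to no other positive root.

For $\lambda\in\cP$, let $\cZ$ be the set of pairs $(\beta,x)\in\Delta^+\times C$ with $\la\lambda(x),\beta\ra=0$. The group $\Gamma$ acts on it by $(\beta,x)\mapsto(\sigma\beta,\omega x)$.

\begin{lem}\label{lem:count}
For generic $\lambda\in\cP$, every $(\beta,x)\in\cZ$ satisfies $\la\lambda'(x),\beta\ra\ne0$ and $\lambda(x)\in U_\beta$. Here $\lambda'$ is the derivative of $\lambda$. Moreover
\[
\prod_{(\beta,x)\in\cZ/\Gamma}(1-e^{-\bar\beta})^{-1}=\sum_\gamma\mathsf p(\gamma)e^{-\gamma}.
\]
\end{lem}
\begin{proof}
For each $x\in C$, the linear map $\lambda\mapsto\lambda(x)$ is onto $\h^*$. If $N\ge1$, this follows from \eqref{current} by varying the residue at $z_1$. Otherwise it follows from \eqref{modes} and (B). So by Bertini's theorem the zeros in $C$ of $\la\lambda,\beta\ra$ are simple for generic $\lambda$. Also, the pairs $(\lambda,x)$ with $\lambda(x)\in\beta^\perp\setminus U_\beta$ have codimension at least two in $\cP\times C$, so they do not dominate $\cP$.

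Fix $\beta$, and let $e$ be the size of its $\sigma$-orbit. The function $g(t)=t\la\lambda(t),\beta\ra$ is invariant under the stabilizer of $\beta$ in $\Gamma$, which has order $T/e$. By (A), for generic $\lambda$ it has no zeros outside $C$, and its degree is
\[
T\sum_in_{z_i}+(n_0-1)+r .
\]
Here $r=n_\infty-1$, except that $r=0$ when $n_\infty=2$ and $\la\chi,\beta\ra=0$. Indeed, the coefficients of $g$ that govern this count at $0$ and $\infty$, other than $\la\chi,\beta\ra$, are pairings of $\beta$ with generic elements of $(\h^*)^\sigma$. So the orbit of $\beta$ contributes $(e/T)\deg g$ elements to $\cZ/\Gamma$.

Let $\mathfrak m\subset\n_-$ be the sum of the $e$ root spaces for the orbit of $-\beta$, and put $\delta=\dim\Pi_0\mathfrak m$. The part of $\fa$ with values in $\mathfrak m$ has dimension $e\sum_in_{z_i}+e(n_0-1)/T+\delta$ at the finite marked points. There are three cases.
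\begin{itemize}
\item If $n_\infty>2$, the point $\infty$ adds $e(n_\infty-1)/T-\delta$, and $\s_-=0$.
\item If $n_\infty=2$ and $\la\chi,\beta\ra=0$, it adds nothing, and $\dim(\s_-\cap\mathfrak m)=\delta$.
\item If $n_\infty=2$ and $\la\chi,\beta\ra\ne0$, it adds nothing, and $\s_-\cap\mathfrak m=0$. Here $T/e$ divides $r=1$, so $e=T$ and $\delta=1$.
\end{itemize}
In each case this dimension, less $\dim(\s_-\cap\mathfrak m)$, equals $(e/T)\deg g$. The identity now follows from the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\emph{Construction of solutions.} Fix $\lambda$ as in the lemma, and choose representatives $(\beta,x)$ for $\cZ/\Gamma$. The points $x$ have disjoint orbits, because $\lambda(x)$ determines $\beta$. Assign an integer $k\ge0$ to each representative, and let $h$ be the height of $\beta$. We look for a solution of \eqref{bae} for the highest weight $\eps^{-2}\lambda$ which has, near each $x$, the roots
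\[
w_{ap}=x+\eps s_a+\eps^2u_{ap},\qquad1\le a\le k,\quad1\le p\le h,\quad u_{a1}=0,
\]
where $w_{ap}$ has colour $c(p)$.

Let $B_{ap}$ be the left side of the Bethe equation at $w_{ap}$. Replace the system by the equivalent one
\[
\eps^2B_{ap}=0\quad(p\ge2),\qquad\eps\sum_pB_{ap}=0 .
\]
In the sum, the interactions within one cluster cancel, and $\la\beta,\lambda(x)\ra=0$. The terms coming from $\Lambda_0$, from the other points $x$, and from the $\Gamma$-images are bounded. So the new system is holomorphic at $\eps=0$. There it decouples into the equations \eqref{cluster} for each $(u_{ap})_p$ in the field $\lambda(x)$, together with
\begin{equation}\label{hermite}
\varkappa\,s_a=\sum_{b\ne a}\frac2{s_a-s_b},\qquad\varkappa=\la\lambda'(x),\beta^\vee\ra\ne0 .
\end{equation}
For distinct $s_a$, \eqref{hermite} says that $H(t)=\prod_a(t-s_a)$ satisfies $H''=\varkappa(tH'-kH)$. This is an invertible triangular linear system for the lower coefficients of $H$. Its solution has simple zeros, since the differential equation has no finite singular point. So \eqref{hermite} has a non-degenerate solution.

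By Proposition \ref{prop:cluster} and the implicit function theorem, for small $\eps\ne0$ we obtain a simple, non-degenerate Bethe connection of degree $\sum k\bar\beta$. Different assignments of the integers $k$ give different connections, since $kh$ roots tend to $x$. Non-degenerate solutions persist when the weight is perturbed. By Lemma \ref{lem:count}, there is therefore a non-empty open set $\Omega\subset\cP$, in the classical topology, on which we have $\mathsf p(\gamma')$ such connections for every $\gamma'\le\gamma$.

\emph{There are no others.} Take $\lambda\in\Omega$ outside a countable union of hyperplanes, so that it is non-resonant at $0$. If $n_\infty=2$, arrange also that all Verma modules over $\s$ whose highest weight is a weight of $V$ are irreducible.

By Lemma \ref{lem:rigid} at $0$, distinct Bethe connections have distinct Miura transforms. By Theorem \ref{thm:eig}, each $U(\s_-)\psi(\nu)$ is a free module of rank one consisting of eigenvectors with eigenvalue $\M(\nu)$. Hence the sum of these modules, over all Bethe connections $\nu$, is direct. The connections constructed above already contribute
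\[
\sum_{\gamma'\le\gamma}\mathsf p(\gamma')\dim U(\s_-)_{\gamma-\gamma'}=\dim V_\gamma
\]
dimensions to $V_\gamma$. So there are no further connections of degree $\gamma$. The same count applies to each $\gamma'\le\gamma$. This proves (i) and (iii) for $\lambda$. Statement (ii) follows, because $\C\psi(\nu)$ is the space of singular vectors in $U(\s_-)\psi(\nu)$.

The set of $\lambda$ for which (i)--(iii) hold is constructible, by Chevalley's theorem. We have shown that it is Zariski dense. So it contains a non-empty Zariski open set. \qed

\subsection{Proof of Theorem \ref{thm:nonres}}\label{sec:nonres}
We begin with two observations that hold under (A) and (B) for any $\lambda\in\cP$. Choose $\lambda_n\to\lambda$ in $\cP$ such that Theorem \ref{thm:gen} holds for each $\lambda_n$ and all $\gamma$. The joint eigenvalues on $V_\gamma$, counted with multiplicity, depend continuously on the weight. This gives the first observation.
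\begin{enumerate}
\item[(a)] Every joint eigenvalue on $V(\lambda)$ is the limit of a subsequence of $\M(\nu_n)$, where the $\nu_n$ are Bethe connections for $\lambda_n$ of a fixed degree.
\item[(b)] If $\lambda$ is non-resonant at $x$, the roots of such $\nu_n$ do not accumulate at $x$ or at its images.
\end{enumerate}
To see (b), write $\nu_n-\lambda_n^+=-\sum_i\alpha_iQ_i'/Q_i$, with monic polynomials $Q_i$ of fixed degrees. The $\M(\nu_n)$ are bounded in $\Theta$, being eigenvalues of a convergent sequence of matrices. By Lemma \ref{lem:rigid}, the Laurent coefficients of $Q_i'/Q_i$ at $x$ are bounded. Up to sign, they are the power sums of the numbers $(w-x)^{-1}$, where $w$ runs over the zeros of $Q_i$. If $x=\infty$, they are the power sums of the $w$ themselves. So these numbers are bounded.

Now let $\lambda$ be non-resonant everywhere. By (b), any sequence $\nu_n$ of fixed degree has a subsequence converging to a Bethe connection for $\lambda$ of that degree. So (a), Theorem \ref{thm:eig} and Lemma \ref{lem:rigid} at $0$ give the bijection.

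Fix $\nu$, of degree $\gamma$, and put $\theta=\M(\nu)$. By the same compactness and uniqueness,
\begin{equation}\label{near}
\text{if $\nu_n$ has fixed degree and $\M(\nu_n)\to\theta$, then $\deg\nu_n=\gamma$ and $\nu_n\to\nu$.}
\end{equation}

\emph{The Bethe vector as a function of the eigenvalue.} Let $(\tilde\lambda,\tilde\theta)\in\cP\times\Theta$ be near $(\lambda,\theta)$. Lemma \ref{lem:rigid} at $\infty$ and Newton's identities give formulas for the polynomials $Q_i$ that are holomorphic in $(\tilde\lambda,\tilde\theta)$. These formulas define a function $\tilde\lambda^+-\sum_i\alpha_iQ_i'/Q_i$. By (F2), its jets at the base points of \S\ref{sec:collide} define flags. Together with $\tilde\theta$, the flags give a point of $Y$ for the family $B=\Theta$. Composing with Proposition \ref{prop:ext}, we obtain a holomorphic function $\Phi(\tilde\lambda,\tilde\theta)\in V_\gamma$ such that
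\[
\Phi(\tilde\lambda,\M(\tilde\nu))=\psi(\tilde\nu)
\]
for every Bethe connection $\tilde\nu$ for $\tilde\lambda$ near $\nu$.

\emph{The eigenspace in $V_\gamma$.} Choose coordinates $\zeta_1,\dots,\zeta_L$ on $\Theta$. Let $H_1,\dots,H_L$ be the corresponding components of $(Z_j(u))$, acting on $V(\tilde\lambda)_\gamma$. For a linear form $\eta$ on $V_\gamma$, put
\[
R_\eta(\tilde\lambda)=\frac1{(2\pi\mathrm i)^L}\oint\eta\big(\Phi(\tilde\lambda,\zeta)\big)\prod_{l=1}^L(\zeta_l-H_l)^{-1}\,d\zeta,
\]
where the integral is over a small torus centred at $\theta$. This operator is continuous in $\tilde\lambda$ near $\lambda$. On a joint eigenvector with eigenvalue $\zeta$, it acts by $\eta(\Phi(\tilde\lambda,\zeta))$ if $\zeta$ is inside the polydisc, and by zero otherwise.

For large $n$, the space $V(\lambda_n)_\gamma$ has a basis of eigenvectors. By \eqref{near}, those with eigenvalue in the polydisc can be taken to be Bethe vectors $\psi(\tilde\nu)$ with $\tilde\nu$ near $\nu$. On such a vector, for any two linear forms $\xi$ and $\eta$,
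\[
\xi\big(R_\eta\psi(\tilde\nu)\big)=\eta(\psi(\tilde\nu))\,\xi(\psi(\tilde\nu))=\eta\big(R_\xi\psi(\tilde\nu)\big).
\]
So $\xi\circ R_\eta=\eta\circ R_\xi$ at $\lambda_n$, and by continuity at $\lambda$. Apply this to an eigenvector $\phi\in V(\lambda)_\gamma$ with eigenvalue $\theta$. We get $\eta(\psi(\nu))\xi(\phi)=\xi(\psi(\nu))\eta(\phi)$ for all $\xi$ and $\eta$. Since $\psi(\nu)\ne0$, the vector $\phi$ is a multiple of $\psi(\nu)$.

\emph{The other weight spaces.} Let $E\subset V_\gamma$ be the generalized eigenspace of $\theta$. By \eqref{near} and Theorem \ref{thm:gen}(iii), the generalized eigenspace of $\theta$ in any $V_{\gamma'}$ has dimension $\dim E\cdot\dim U(\s_-)_{\gamma'-\gamma}$. The multiplication map $U(\s_-)\otimes E\to V$ commutes with $\A$. It is injective on the space $U(\s_-)\otimes\psi(\nu)$ of eigenvectors. A non-zero kernel would contain an eigenvector, so the map is injective. By the dimension count, it is an isomorphism onto the generalized eigenspace of $\theta$ in $V$. Hence the eigenspace is $U(\s_-)\psi(\nu)$. \qed

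\subsection{Proof of Theorem \ref{thm:all}}
Choose $\cP$ containing $\lambda$. By (a) and Theorem \ref{thm:eig}, the joint spectrum on $V(\lambda)$ is the set of all limits of $\M(\nu_n)$, where the $\nu_n$ are Bethe connections of fixed degree for weights in $\cP$ tending to $\lambda$. This set depends only on $\lambda^+$ and on the action of $\sigma$ on $\h$. The same is true of the set in the theorem. So, keeping $\lambda^+$ fixed, we may assume that $\sigma=\sigma_0$.

The modules $M(x,\lambda)$ are then tensor factors of $V(\lambda)$. If $\lambda'\preceq\lambda$, it follows that $V(\lambda')$ embeds in $V(\lambda)$. Theorem \ref{thm:eig} now gives one inclusion.

Conversely, let $\theta=\lim\M(\nu_n)$ as in (a). Pass to a subsequence along which the colours are fixed and the roots converge on the Riemann sphere. Away from finitely many points, $\nu_n$ then converges to a function $\nu$ with $\M(\nu)=\theta$. Roots tending to $\infty$ disappear from $\nu$. By (b), no root tends to the orbit of a finite marked point with $n_x\ge2$. Roots tending to the orbit of a point $x$ with $n_x=1$ lower the residue there. Thus $\nu$ is a Bethe connection for a weight $\lambda'$ that differs from $\lambda$ only in those residues. We must show that $M(x,\lambda')$ embeds in $M(x,\lambda)$.

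Take $x=0$. After passing to a further subsequence, the roots tending to $0$ fall into groups with scales $\delta_n^{(1)}\ll\delta_n^{(2)}\ll\cdots$, such that $w_j/\delta^{(l)}_n$ has a limit $u_j\in\C^\times$ for each root in the $l$th group. Put $\delta=\delta_n^{(l)}$. Then
\[
\delta\,\nu_n(\delta t)\longrightarrow\tilde\nu(t)=\frac{T\mu_l+\Lambda_0}t-\sum_{j\in\text{group }l}\ \sum_k\frac{\sigma^k\alpha_{c(j)}}{t-\omega^ku_j},
\]
where $\mu_1$ is the highest weight of $M(0,\lambda)$ and $\mu_{l+1}=\mu_l-\sum_{j\in\text{group }l}\bar\alpha_{c(j)}$.

The Miura transform of the left side has components $\delta^{d_j}\M_j(\nu_n)(\delta t)$. These are holomorphic on punctured discs whose radii tend to infinity. By the maximum principle, $\M(\tilde\nu)$ is regular on $\C^\times$. So $\tilde\nu$ is a Bethe connection for the model with $N=0$, $\chi=0$ and $V=M^\sigma_{\mu_l}$. Since $\sigma$ is a diagram automorphism, Theorem \ref{thm:eig} gives a non-zero singular vector of weight $\mu_{l+1}$ in $M^\sigma_{\mu_l}$. Thus $M^\sigma_{\mu_{l+1}}$ embeds in $M^\sigma_{\mu_l}$. Composing these embeddings proves the claim at $0$.

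At $x=z_i$, choose representatives of the roots that tend to $z_i$ itself, and rescale the coordinate $t-z_i$. The same argument applies, with a limiting model in which $T=1$. \qed

\appendix
\section{Proof of Proposition \ref{prop:cluster}}\label{app}
The set of fields that admit a cluster is constructible. It is also open in $\beta^\perp$, by the implicit function theorem. So it suffices to find one such field. We use induction on the size $\ell$ of the support of $\beta$, for all root systems at once. We may assume that the support is the whole Dynkin diagram. The case $\ell=1$ is trivial.

\subsection{Reduction to a subsystem}\label{app:red}
Suppose that $\mu_0\in\beta^\perp$ is non-zero, and let $\Delta_0$ be the system of roots orthogonal to $\mu_0$, with positive roots $\Delta_0\cap\Delta^+$. Suppose that every simple root of $\Delta_0$ has a cluster in the field $\mu_0$. We claim that $\beta$ then has a cluster.

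Write $\beta=\beta_1+\dots+\beta_g$ as a sum of simple roots of $\Delta_0$. By induction, $\beta$ has a cluster $(s_a)$ relative to $\Delta_0$, in some field $\mu_1\perp\beta$. Consider \eqref{cluster} in the field $\mu_0+\eps\mu_1$, with the variables written as
\[
\eps^{-1}s_a+u_{ap},\qquad s_1=0,\quad u_{a1}=0,
\]
where $p$ runs over the simple summands of $\beta_a$. Let $B_{ap}$ be the left sides. The system is equivalent to $B_{ap}=0$ for $p\ge2$, together with $\eps^{-1}\sum_pB_{ap}=0$ for $a\ge2$.

These equations are holomorphic at $\eps=0$. There they become the cluster equations for each $\beta_a$ in the field $\mu_0$, and the equations
\[
\la\beta_a,\mu_1\ra=\sum_{b\ne a}\frac{\la\beta_a,\beta_b\ra}{s_a-s_b}.
\]
This limiting system has a non-degenerate solution. The implicit function theorem proves the claim.

\subsection{Strings}
Let $\alpha_{i_1}+\dots+\alpha_{i_h}$ be the sum of the simple roots along a path in the diagram. Suppose that $\mu_0$ pairs to $a\ne0$ with $\alpha_{i_1}$, to $-a$ with $\alpha_{i_h}$, and to zero with the other roots on the path. Summing the first $p$ equations \eqref{cluster} gives
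\[
u_p-u_{p+1}=\la\alpha_{i_p},\alpha_{i_{p+1}}\ra/a .
\]
So there is a non-degenerate solution, unique up to translation. Its points are distinct, because the numerators are all negative.

Suppose now that $\beta$ has equal coefficients at two nodes $i\ne j$. Let $\mu_0$ pair to $1$ with $\alpha_i$, to $-1$ with $\alpha_j$, and to zero with the other simple roots. Those other $\ell-2$ simple roots, and the string from $i$ to $j$, are $\ell-1$ indecomposable positive roots of $\Delta_0$. They are therefore its simple roots, and \S\ref{app:red} applies.

It remains to treat the roots whose $\ell\ge2$ coefficients are pairwise distinct. The coefficients of a root are at most $2$ in the classical types, and at most $3,4,6$ in types $E_6,E_7,E_8$. So for $\ell\ge3$ only type $F_4$ can occur. Its only such root is, in Bourbaki's numbering,
\[
\beta=\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4 .
\]
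Take $\mu_0$ with pairings $(1,-1,1,-1)$ with the simple roots. Then $\mu_0\perp\beta$. The simple roots of $\Delta_0$ are the three strings $\alpha_p+\alpha_{p+1}$, so \S\ref{app:red} applies again.

\subsection{Rank two}
In rank two, any solution of \eqref{cluster} in distinct points, with $\mu\ne0$, is a cluster. To see this, put $\nu=\mu-\sum_p\alpha_{c(p)}/(t-u_p)$. The polar part of $\M(\nu)$ at $u_p$ is polynomial in the Laurent coefficients of $\nu$ there. By (F1), it is divisible by the left side of the $p$th equation. At $\infty$, the value of $\M(\nu)$ is $(P_j(\mu))$. So the kernel of the Jacobian embeds in the kernel of the linearization of $\M$ at $\nu$. Since $\beta$ is the only positive root orthogonal to $\mu$, Lemma \ref{lem:lin} with $K=\C(t)$ bounds the dimension of that kernel by one.

Let $\alpha_1$ be the long simple root, and put $a=-\la\alpha_1,\alpha_2^\vee\ra\in\{2,3\}$ and $m_i=\la\mu,\alpha_i^\vee\ra$. Let $Q_i$ be the monic polynomial whose zeros are the points of colour $i$. The equations \eqref{cluster} read
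\[
\frac{Q_1''}{Q_1'}-\frac{Q_2'}{Q_2}=m_1\ \text{ at the zeros of }Q_1,\qquad
\frac{Q_2''}{Q_2'}-a\frac{Q_1'}{Q_1}=m_2\ \text{ at the zeros of }Q_2 .
\]
Two cases remain.

Let $\beta=\alpha_1+k\alpha_2$ with $2\le k\le a$. Take $m_2=1$ and $Q_1=t$. Let $Q_2=\sum_{l=0}^kq_lt^l$ be the monic solution of
\[
tQ_2''-(t+a)Q_2'+kQ_2=0,\qquad\text{that is,}\qquad(l-k)q_l=(l+1)(l-a)q_{l+1}.
\]
Since $k\le a$, we have $q_0\ne0$. The zeros of $Q_2$ are thus regular points of the differential equation, so they are simple. They satisfy the equations of colour $2$. The remaining equation follows, because the sum of all the equations is zero.

Finally, let $\beta=2\alpha_1+3\alpha_2$ in type $G_2$. Take
\[
(m_1,m_2)=(1,-2),\qquad Q_1=t^2+2,\qquad Q_2=t^3-3t^2+6t-2 .
\]
These polynomials are coprime and have simple zeros. The equations follow from the identities
\begin{align*}
Q_2Q_1''-Q_2'Q_1'-Q_2Q_1'&=-2(t^2-t+1)\,Q_1,\\
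Q_1Q_2''-3Q_1'Q_2'+2Q_1Q_2'&=6(t-1)\,Q_2 .
\end{align*}
This completes the induction. \qed

\begin{thebibliography}{FFRy}
\bibitem[BHS]{BHS} S. Banerjee, B. Haghighat and J. Sun, \emph{Quantum Langlands correspondence for Painlev\'e II}, arXiv:2611.13639.
\bibitem[CCL]{CCL} B. Cao, W. K. Cheong and N. Lam, \emph{The Gaudin model and the super Bethe ansatz for unitarizable modules over the general linear Lie (super)algebra}, arXiv:2609.14176.
\bibitem[DS]{DS} V. Drinfeld and V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.
\bibitem[En]{En} B. Enriquez, \emph{On correlation functions of Drinfeld currents and shuffle algebras}, Transform. Groups \textbf{5} (2000), 111--120.
\bibitem[EFK]{EFK} P. Etingof, E. Frenkel and D. Kazhdan, \emph{A general framework for the analytic Langlands correspondence}, arXiv:2311.03743.
\bibitem[FF]{FF} B. Feigin and E. Frenkel, \emph{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992), 197--215.
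\bibitem[FFR]{FFR} B. Feigin, E. Frenkel and N. Reshetikhin, \emph{Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. \textbf{166} (1994), 27--62.
\bibitem[FFRy]{FFRy} B. Feigin, E. Frenkel and L. Rybnikov, \emph{Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. \textbf{155} (2010), 337--363.
\bibitem[FFT]{FFT} B. Feigin, E. Frenkel and V. Toledano Laredo, \emph{Gaudin models with irregular singularities}, Adv. Math. \textbf{223} (2010), 873--948.
\bibitem[Fr1]{Fr1} E. Frenkel, \emph{Opers on the projective line, flag manifolds and Bethe ansatz}, Mosc. Math. J. \textbf{4} (2004), 655--705; arXiv:math/0308269.
\bibitem[Fr2]{Fr2} E. Frenkel, \emph{Gaudin model and opers}, Progr. Math. \textbf{237} (2005), 1--58; arXiv:math/0407524.
\bibitem[Hu]{Hu} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Amer. Math. Soc., 2008.
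\bibitem[LV]{LV} S. Lacroix and B. Vicedo, \emph{Cyclotomic Gaudin models, Miura opers and flag varieties}, arXiv:1607.07397.
\bibitem[LMV]{LMV} K. Lu, E. Mukhin and A. Varchenko, \emph{On the Gaudin model associated to Lie algebras of classical types}, arXiv:1512.08524.
\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bethe algebra of the $\mathfrak{gl}_{N+1}$ Gaudin model and algebra of functions on the critical set of the master function}, arXiv:0910.4690.
\bibitem[MV1]{MV1} E. Mukhin and A. Varchenko, \emph{Norm of a Bethe vector and the Hessian of the master function}, Compos. Math. \textbf{141} (2005), 1012--1028.
\bibitem[MV2]{MV2} E. Mukhin and A. Varchenko, \emph{Multiple orthogonal polynomials and a counterexample to the Gaudin Bethe ansatz conjecture}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5383--5418.
\bibitem[RV]{RV} N. Reshetikhin and A. Varchenko, \emph{Quasiclassical asymptotics of solutions to the KZ equations}, in Geometry, topology, \& physics, International Press, 1995, 293--322.
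\bibitem[Ry]{Ry} L. Rybnikov, \emph{A proof of the Gaudin Bethe ansatz conjecture}, arXiv:1608.04625.
\bibitem[ScV]{ScV} I. Scherbak and A. Varchenko, \emph{Critical points of functions, $\mathfrak{sl}_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. \textbf{3} (2003), 621--645.
\bibitem[VaY]{VaY} A. Varchenko and C. Young, \emph{Cyclotomic discriminantal arrangements and diagram automorphisms of Lie algebras}, arXiv:1603.07125.
\bibitem[VY1]{VY1} B. Vicedo and C. Young, \emph{Cyclotomic Gaudin models: construction and Bethe ansatz}, Comm. Math. Phys. \textbf{343} (2016), 971--1024; arXiv:1409.6937.
\bibitem[VY2]{VY2} B. Vicedo and C. Young, \emph{Cyclotomic Gaudin models with irregular singularities}, J. Geom. Phys. \textbf{121} (2017), 247--278; arXiv:1611.09059.
\end{thebibliography}
\end{document}
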